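\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Hyperbolic volume and the Newton polygon of the canonical component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the size of the equation of a canonical component controls hyperbolic volume. If the canonical curve of a cusped hyperbolic $3$-manifold is defined over $\R$, then the volume is at most Catalan's constant times the area of the Newton polygon of the curve. Equality holds for the Whitehead link. The proof gives a sharp bound on the Mahler measure of every exact polynomial, and in particular of every $A$-polynomial, in terms of its Newton polygon. It follows that only finitely many $A$-polynomials share a Newton polygon. With no assumption on the field of definition, the area of the polygon bounds the cusp area of every hyperbolic knot, and the volume of every hyperbolic alternating knot, up to universal factors.
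\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an orientable hyperbolic $3$-manifold of finite volume with a chosen cusp, for instance the complement of a hyperbolic knot. The deformations of the hyperbolic structure at this cusp lie on a curve $X_0$ of $\mathrm{PSL}_2(\C)$-characters. Along $X_0$, the holonomies $x,y$ of two generators of the cusp group satisfy an irreducible equation $A(x,y)=0$. Let $\Delta$ be the Newton polygon of $A$. We prove that if $X_0$ is defined over $\R$, then
\begin{equation}\label{eq:main}
\vol(M)\le G\cdot\Area(\Delta),
\end{equation}
where $G=0.9159\ldots$ is Catalan's constant. The constant is optimal. In general, the same bound holds for half the difference between the largest and smallest volumes of representations on $X_0$ (Theorem \ref{thm:main}).

The polygon $\Delta$ is a topological object: its sides record the boundary slopes detected by $X_0$, with multiplicities \cite{CCGLS}, and it is dual to the unit ball of the Culler--Shalen norm \cite{CGLS}. Thus \eqref{eq:main} bounds the volume by discrete data about essential surfaces. It also shows that a manifold of large volume with a real canonical curve cannot have a simple equation for that curve.

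Canonical components can be computed from a triangulation or, as Petersen and Tsvietkova showed, from a suitable knot diagram \cite{PT}. Much less is known about what governs the size of the answer. Petersen and Reid studied the genus and gonality of these curves in families obtained by Dehn filling \cite{PR}. We do not know of an earlier general lower bound for the Newton polygon that grows with the volume.

The link with volume goes through the Mahler measure $m(A)$. Boyd \cite{Boyd}, and Boyd and Rodriguez-Villegas \cite{BRV}, expressed $\pi m(A)$ through volumes of representations. The closest work to ours is that of Guilloux and March\'e \cite{GM}. They studied the wider class of exact polynomials, including those with small Newton polygons, and bounded the Mahler measure from \emph{below} by the oscillation of the volume function. Our contribution is a sharp bound from \emph{above} (Theorem \ref{thm:mahler}). Every normalized exact polynomial $P$ with Newton polygon $\Delta$ satisfies
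\[
\pi\, m(P)\le 2v_3\Area(\Delta),
\]
where $v_3=1.0149\ldots$ is the volume of the regular ideal tetrahedron. If $\Delta$ is centrally symmetric, $v_3$ can be replaced by $G$. The coefficients of $P$ do not appear on the right, so finiteness theorems follow (Theorem \ref{thm:finite}).

The proof has two steps. First, exactness prevents the amoeba of $P$ from having holes. An inequality of Passare and Rullg\aa rd \cite{PaR} then lets us compare the Legendre transform of the Ronkin function with the solution of a Monge--Amp\`ere equation on $\Delta$. This is the equation satisfied by the surface tension of a dimer model \cite{KOS}. Second, we show that among polygons of given area the solution is deepest on triangles, and among symmetric ones on parallelograms. Here we use the shadow systems of Rogers and Shephard \cite{RS} to remove one vertex at a time, as in \cite{CCG}.

The hypothesis in \eqref{eq:main} holds whenever $X_0$ contains infinitely many real characters, such as an arc of $\mathrm{SU}(2)$-characters. It also holds when $X_0$ is the only curve of irreducible characters, and for all hyperbolic two-bridge knots \cite{LZ}. It does not hold for every one-cusped manifold \cite{LR}, and for links it cannot be dropped (Remark \ref{rem:belt}). We do not prove \eqref{eq:main} for all knots in $S^3$. For arbitrary hyperbolic knots we bound the cusp area instead, and for alternating knots this gives \eqref{eq:main} with a larger universal constant (Section \ref{sec:cusp}).

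\subsection{Notation}
For a Laurent polynomial $P(x,y)\ne0$, its Newton polygon $\Delta$ is the convex hull of its exponents, and $m(P)$ is the mean of $\log|P|$ over $|x|=|y|=1$. The unit square has area $1$. We write
\[
\eta=\log|x|\,d\arg y-\log|y|\,d\arg x .
\]
This form is closed on every algebraic curve, and it changes at most by a sign under an invertible monomial change of variables. We use $D$ for the Bloch--Wigner dilogarithm and $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$ for the Lobachevsky function, so that $D(i)=G$ and $3\Lambda(\pi/3)=v_3$. Lebesgue measure in the plane is $|\cdot|$.

\subsection{Outline}
Section \ref{sec:background} recalls what we need about canonical curves, amoebas and the Monge--Amp\`ere equation. In Section \ref{sec:exact} we bound $m(P)$ by a quantity $H(\Delta)$, and in Section \ref{sec:extremal} we find the polygons that maximize $H$. Section \ref{sec:main} contains the main inequalities, and Section \ref{sec:finite} the finiteness theorems. Section \ref{sec:cusp} treats arbitrary knots in $S^3$. The last two sections are examples. The Whitehead link shows that the constant is sharp, and a family of closed $3$-braids shows that linear growth is the right order for knots.

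\section{Background: Canonical Curves and Amoebas}\label{sec:background}

\subsection{The canonical curve}\label{sub:curve}
Choose a basis for the fundamental group of the chosen cusp. By Thurston's Dehn surgery theorem \cite{Thurston,NZ}, the small deformations of $M$ that keep the other cusps complete depend on one complex parameter $u$. The derivatives of the holonomies of the two basis elements are $x=e^u$ and $y=e^{v(u)}$, where $v$ is an odd holomorphic function and $v'(0)\notin\R$. These are the squares of the eigenvalues used in \cite{CCGLS}.

Let $X_0$ be the irreducible curve of $\mathrm{PSL}_2(\C)$-characters containing these deformations. When $M$ has one cusp, it is the canonical component. We say that $X_0$ is \emph{defined over $\R$} if it is invariant under complex conjugation. Let $A(x,y)$ be the irreducible polynomial vanishing on the germ $(e^u,e^{v(u)})$. Its Newton polygon is centrally symmetric because $v$ is odd, and has positive area because $v'(0)\notin\R$. The area does not depend on the basis.

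\subsection{Volumes of representations}\label{sub:vol}
Take an ideal triangulation of $M$ with essential edges, obtained for example by subdividing the Epstein--Penner decomposition and inserting flat tetrahedra. The shapes $z_j$ of the deformed structures sweep out an irreducible curve, defined over a number field. Let $F$ be its function field. The Neumann--Zagier relations \cite{NZ,Neumann} give
\begin{equation}\label{eq:wedge}
x\wedge y=\pm2\sum_j z_j\wedge(1-z_j)\quad\text{in }\textstyle\bigwedge^2F^\times\otimes\Q .
\end{equation}
The function $\Vol=\sum_jD(z_j)$ is the volume of the corresponding representation. It depends only on the character, changes sign under complex conjugation, and is at most $\vol(M)$, which is its value at the complete structure \cite{Dunfield,Francaviglia}. Since $dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$, we have $d\Vol=\pm\eta/2$. Put
\[
v_{\min}=\inf\Vol ,
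\]
the infimum being taken over this curve. If $X_0$ is defined over $\R$, then $v_{\min}=-\vol(M)$.

\begin{definition}[\cite{GM}]
A Laurent polynomial is \emph{exact} if $\eta$ is an exact form on the normalization of each component of its zero set in $(\C^\times)^2$.
\end{definition}

A closed form whose pullback under a nonconstant map of curves is exact is itself exact, since a multiple of every generic loop lifts. So \eqref{eq:wedge} shows that $A$ and all its Galois conjugates are exact. It also shows that the symbol $\{x,y\}$ is torsion in $K_2(F)$. The same two facts hold for every factor of the full $A$-polynomial of a knot \cite[\S4]{CCGLS}.

\subsection{Amoebas}\label{sub:amoeba}
The \emph{amoeba} $\mathcal A$ of $P$ is the image of its zero set under $(x,y)\mapsto(s,t)=(\log|x|,\log|y|)$. The \emph{Ronkin function} $N(s,t)$ is the mean of $\log|P|$ over $|x|=e^s$, $|y|=e^t$. Thus $N(0)=m(P)$. For a convex function $f$, let $\MA(f)$ be its Monge--Amp\`ere measure, $\MA(f)(E)=|\partial f(E)|$. We use these facts from \cite{PaR}.
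\begin{enumerate}
\item $N$ is convex and differs from the support function $h$ of $\Delta$ by a bounded amount. It is affine, with gradient in $\Delta$, on each component of $\R^2-\mathcal A$.
\item If $\alpha$ is a vertex of $\Delta$ with coefficient $c_\alpha$, then $N(z)=\alpha\cdot z+\log|c_\alpha|$ on one of these components.
\item $\MA(N)(E)\ge|E|/\pi^2$ for every Borel set $E\subset\mathcal A$ \cite[Theorem 7]{PaR}.
\end{enumerate}

\subsection{The Monge--Amp\`ere equation}\label{sub:MA}
See \cite{Figalli} for the following. Let $\Delta$ be a convex polygon of positive area. There is a unique continuous convex function $w_\Delta$ on $\Delta$ with
\[
\det D^2w_\Delta=\pi^2\ \text{ in the interior},\qquad w_\Delta=0\ \text{ on }\partial\Delta ,
\]
and it is smooth in the interior. The comparison principle says that if $f,g$ are continuous and convex, with $\MA(f)\le\MA(g)$ inside and $f\ge g$ on the boundary, then $f\ge g$.

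\begin{definition}
The \emph{depth} of $\Delta$ is $H(\Delta)=-\min w_\Delta$.
\end{definition}

By uniqueness, an affine map $T$ multiplies the depth by $|\det T|$.

\section{Analytic Set-up: Exact Curves}\label{sec:exact}

Throughout this section $P$ is exact and $\Delta$ has positive area. Each side of $\Delta$ has a \emph{side polynomial} in one variable, made of the terms of $P$ on that side.

\begin{lemma}\label{lem:ends}
All roots of the side polynomials have modulus $1$. A primitive of $\eta$ has a finite limit at each end of the curve.
\end{lemma}

\begin{proof}
After a monomial change of variables, an end of the curve has a parameter $\zeta$ with $x=\zeta^a$, $a>0$, and $y=c+O(\zeta)$, $c\neq0$. The numbers $c$ so obtained are the roots of the side polynomials, up to inversion. The integral of $\eta$ around a small circle tends to $-2\pi a\log|c|$, so $|c|=1$. Then $\eta=O(\log(1/|\zeta|))\,|d\zeta|$, which is integrable along rays and small on small circles.
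\end{proof}

Consequently all the coefficients at the vertices of $\Delta$ have the same modulus. We call $P$ \emph{normalized} if this modulus is $1$, and from now on we assume that it is. Multiplying by a monomial, write $P=\sum_{j=0}^na_j(x)y^j$ with $a_0,a_n\ne0$. Then $a_0$ and $a_n$ have no zeros in $\C^\times$ off the unit circle. The mean of $\log|a_n|$ over $|x|=e^s$ is an integer multiple of $s$.

The next inequality is due to Guilloux and March\'e \cite{GM}. We include a proof to fix the normalization.

\begin{lemma}\label{lem:osc}
If $P$ is irreducible and $dV=\eta$, then $\sup V-\inf V\le2\pi m(P)$.
\end{lemma}

\begin{proof}
For almost every $c$ between $\inf V$ and $\sup V$, the level set $V=c$ is a nonempty compact curve on which $dV\neq0$. Let $\tau$ be a tangent vector to it. The Cauchy--Riemann equations give
\[
0\ne\eta(i\tau)=(s\,dt-t\,ds)(\tau).
\]
So the argument of $s+it$ is strictly monotone along each component of the level set. Each component therefore meets $\Gamma=\{|x|=1,\ |y|>1\}$. By Jensen's formula,
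\[
\sup V-\inf V\le\int_\Gamma|dV|=\int_\Gamma\log|y|\,|d\arg x|=2\pi m(P).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:holes}
We have $N\ge h$ everywhere, and $N=h$ on $\R^2-\mathcal A$.
\end{lemma}

\begin{proof}
By fact (2) of Section \ref{sub:amoeba} and convexity, $N(z)\ge\alpha\cdot z$ for each vertex $\alpha$. Hence $N\ge h$.

Let $(s,t)\notin\mathcal A$ with $s\ne0$. As $x$ runs around the circle $|x|=e^s$, no root $y$ of $P$ has modulus $e^t$, and none tends to $0$ or $\infty$. So the roots with $|y|>e^t$, say $k$ of them counted with multiplicity, trace a $1$-cycle $\gamma$ on the normalized curve. By Jensen's formula, for some integer $k'$,
\[
N(s,t)=k's+(n-k)t+\frac1{2\pi}\int_\gamma\log|y|\,d\arg x .
\]
Since $\int_\gamma\eta=0$, the last term equals $\frac{s}{2\pi}\int_\gamma d\arg y$, an integer multiple of $s$. Thus $N(s,t)\in\Z s+\Z t$.

On a component of $\R^2-\mathcal A$, the affine function $N$ therefore agrees with one of countably many linear functions on a set of positive measure. So it is linear there. Its gradient lies in $\Delta$, which gives $N\le h$.
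\end{proof}

\begin{prop}\label{prop:depth}
$m(P)\le H(\Delta)$.
\end{prop}

\begin{proof}
Let $\sigma(\alpha)=\sup_z(\alpha\cdot z-N(z))$ be the Legendre transform of $N$. It is convex, bounded and lower semicontinuous on the polygon $\Delta$, hence continuous there. Moreover $\min\sigma=-N(0)=-m(P)$, and $\sigma\le0$ because $N\ge h$.

We first show that $\sigma=0$ on $\partial\Delta$. Let $\alpha$ lie on a side with unit tangent $e$ and outer normal $\nu$, and fix $\varepsilon>0$. The side polynomial has no roots off the unit circle, so $z=R\nu+\varepsilon e$ lies outside $\mathcal A$ for large $R$. Lemma \ref{lem:holes} gives
\[
\sigma(\alpha)\ge\alpha\cdot z-h(z)\ge-\varepsilon\operatorname{diam}\Delta .
\]
Now let $\varepsilon\to0$.

Next we show that $\MA(\sigma)(E)\le\pi^2|E|$ for each Borel set $E$ in the interior of $\Delta$. Recall that $z\in\partial\sigma(\alpha)$ if and only if $\alpha\in\partial N(z)$. If $z\notin\mathcal A$, then $N$ is affine and equal to $h$ near $z$, so $\partial N(z)$ is a vertex of $\Delta$. Hence $\partial\sigma(E)\subset\mathcal A$. Remove from $\partial\sigma(E)$ the null set where $N$ is not differentiable, and call the rest $E'$. Then $\partial N(E')\subset E$. By fact (3) of Section \ref{sub:amoeba},
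\[
\MA(\sigma)(E)=|E'|\le\pi^2|\partial N(E')|\le\pi^2|E| .
\]
The comparison principle now gives $\sigma\ge w_\Delta$.
\end{proof}

\section{Extremal Polygons: Triangles and Parallelograms}\label{sec:extremal}

We use coordinates $(p,q)$ in the plane of $\Delta$. A \emph{chord} is the intersection of $\Delta$ with a line $p=\text{const}$.

\begin{lemma}\label{lem:triangle}
A triangle has depth $\frac{2v_3}{\pi}\Area(\Delta)$. For any polygon, $w_\Delta$ has infinite slope at each interior point of a side, in every direction pointing into $\Delta$.
\end{lemma}

\begin{proof}
On the triangle $p,q,r\ge0$, where $r=1-p-q$, put
\[
w=-\tfrac1\pi\bigl(\Lambda(\pi p)+\Lambda(\pi q)+\Lambda(\pi r)\bigr).
\]
This vanishes on the boundary. Its Hessian has $w_{pp}=\pi(\cot\pi p+\cot\pi r)>0$, and determinant
\[
\pi^2(\cot\pi p\cot\pi q+\cot\pi q\cot\pi r+\cot\pi r\cot\pi p)=\pi^2 .
\]
So $w$ is the solution. Its minimum is $-v_3/\pi$, attained at the barycenter, and $w\sim p\log p$ near an interior point of the side $p=0$. This proves both statements for triangles.

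Given a side of a polygon $\Delta$, choose a triangle $T\subset\Delta$ with that side. By comparison $w_\Delta\le w_T$ on $T$, and both vanish on the side.
\end{proof}

In two dimensions, a partial Legendre transform makes the Monge--Amp\`ere equation linear. For a function $w$ on $\Delta$, put $U(p,\xi)=\max_q(\xi q-w(p,q))$.

\begin{lemma}\label{lem:harmonic}
Let $w=w_\Delta$. Over each open interval of values of $p$ whose chords contain no vertex, $U$ is smooth for all $\xi\in\R$, and
\begin{equation}\label{eq:harmonic}
U_{\xi\xi}>0,\qquad U_{pp}+\pi^2U_{\xi\xi}=0 .
\end{equation}
Conversely, suppose $w$ is continuous and convex on chords, and its transform is smooth and satisfies \eqref{eq:harmonic} over such an interval. Then $w$ is smooth, with $\det D^2w=\pi^2$, on the interiors of these chords.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:triangle}, the map $q\mapsto\xi=w_q$ is a diffeomorphism from the open chord onto $\R$. Differentiating $U=\xi q-w$ gives
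\[
U_{\xi\xi}=\frac1{w_{qq}},\qquad U_{pp}=-\frac{\det D^2w}{w_{qq}} .
\]
For the converse, $\xi\mapsto q=U_\xi$ is a diffeomorphism from $\R$ onto the open chord, and the same formulas apply.
\end{proof}

\begin{lemma}\label{lem:square}
A parallelogram has depth $\frac{2G}{\pi}\Area(\Delta)$.
\end{lemma}

\begin{proof}
Take the unit square. By Lemma \ref{lem:harmonic}, $U(p,\pi\tau)$ is harmonic in $(p,\tau)$ on the strip $0<p<1$. It grows linearly, and it equals $\max(\pi\tau,0)$ on both boundary lines. The harmonic measure seen from $(\frac12,0)$ has density $\frac12\sech\pi\tau$ on each line. By symmetry $w_\Delta$ is least at the center of the square, so
\[
H=U(\tfrac12,0)=\int_0^\infty\pi\tau\sech\pi\tau\,d\tau=\frac{2G}{\pi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chords}
Let $\Delta_0,\Delta_1$ be convex polygons with the same projection to the $p$-axis, and let $0<\lambda<1$. Let $\Delta$ be the polygon each of whose chords is $(1-\lambda)$ times the chord of $\Delta_0$ plus $\lambda$ times the chord of $\Delta_1$. Then
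\[
H(\Delta)\le(1-\lambda)H(\Delta_0)+\lambda H(\Delta_1).
\]
\end{lemma}

\begin{proof}
Write $w_i=w_{\Delta_i}$, and define on $\Delta$
\[
w(p,q)=\min\bigl\{(1-\lambda)w_0(p,q_0)+\lambda w_1(p,q_1):\ (1-\lambda)q_0+\lambda q_1=q\bigr\}.
\]
This function is convex, bounded and lower semicontinuous on a polygon, hence continuous. It vanishes on $\partial\Delta$, and $w\ge-(1-\lambda)H(\Delta_0)-\lambda H(\Delta_1)$.

Its partial Legendre transform is $(1-\lambda)U_0+\lambda U_1$, where $U_i$ is the transform of $w_i$. The conditions \eqref{eq:harmonic} are preserved by convex combinations. So $\det D^2w=\pi^2$ in the interior, away from finitely many chords. Hence $\MA(w)\ge\MA(w_\Delta)$, and $w\le w_\Delta$ by comparison.
\end{proof}

\begin{prop}\label{prop:extremal}
Every convex polygon satisfies $\pi H(\Delta)\le2v_3\Area(\Delta)$. If $\Delta$ is centrally symmetric, then $\pi H(\Delta)\le2G\Area(\Delta)$.
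\end{prop}

\begin{proof}
We argue by induction on the number $n$ of vertices, starting from Lemma \ref{lem:triangle}. Let $n\ge4$, and let $a',a,b,c,c'$ be consecutive vertices, where possibly $a'=c'$. Choose coordinates in which $ac$ is a chord.

Slide $b$ parallel to $ac$. The area stays constant, and each chord is translated at a constant speed. The polygon stays convex until $b$ reaches the line $a'a$ in one direction, or the line $cc'$ in the other. Neither line is parallel to $ac$, so both positions are reached. They give polygons $\Delta_0,\Delta_1$ of the same area as $\Delta$ and with fewer vertices. Lemma \ref{lem:chords} completes the induction.

If $\Delta$ is symmetric about the origin and $n\ge6$, slide $b$ and $-b$ together in opposite directions. The vertices $a',a,c,c'$ stay fixed, so the same argument applies, and $\Delta_0,\Delta_1$ are symmetric. This induction starts from Lemma \ref{lem:square}.
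\end{proof}

\section{The Main Inequalities: Area Bounds Volume}\label{sec:main}

We can now put the two steps together.

\begin{thm}\label{thm:mahler}
Let $P$ be a normalized exact polynomial whose Newton polygon $\Delta$ has positive area. Then
\[
\pi\,m(P)\le2v_3\Area(\Delta).
\]
If $\Delta$ is centrally symmetric, then $\pi\,m(P)\le2G\Area(\Delta)$. Both constants are optimal.
\end{thm}

\begin{proof}
The inequalities follow from Propositions \ref{prop:depth} and \ref{prop:extremal}.

The polynomial $1+x+y$ is exact, with primitive $D(-x)$. This primitive has oscillation $2v_3$, so Lemma \ref{lem:osc} gives $\pi m\ge v_3$, while the area is $\frac12$. The polynomial $1+x+y-xy$ is exact, with primitive $D(-x)-D(x)$. This takes the values $\mp2G$ at $x=\pm i$, so $\pi m\ge2G$, while the area is $1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be an orientable hyperbolic $3$-manifold of finite volume with a chosen cusp, and let $X_0$, $A$, $\Delta$ and $v_{\min}$ be as in Section \ref{sec:background}. Then
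\[
\vol(M)-v_{\min}\le2G\Area(\Delta).
\]
In particular, if $X_0$ is defined over $\R$, then
\[
\vol(M)\le G\Area(\Delta)\le G\,\deg_xA\cdot\deg_yA .
\]
\end{thm}

\begin{proof}
Scale $A$ so that it is normalized. The function $\pm2\Vol$ is the pullback of a primitive $V$ of $\eta$. By Lemma \ref{lem:osc} and Theorem \ref{thm:mahler},
\[
2(\vol(M)-v_{\min})\le2\pi m(A)\le4G\Area(\Delta).
\]
If $X_0$ is defined over $\R$, then $v_{\min}=-\vol(M)$. Finally, $\Delta$ lies in a rectangle with sides $\deg_xA$ and $\deg_yA$.
\end{proof}

\begin{remark}\label{rem:belt}
The term $v_{\min}$ cannot be omitted for links. Suppose a hyperbolic link has a twice-punctured disk that misses the chosen cusp, and form a belted sum along this disk with another link \cite{Adams}. The deformations in Section \ref{sub:curve} keep the three boundary curves of the disk parabolic, so they are trivial on its fundamental group. They therefore extend to the belted sum, with the same $x$ and $y$. Thus $A$ is unchanged, while the volume can be made arbitrarily large.
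\end{remark}

\section{Finiteness}\label{sec:finite}

Let $A^{\Q}\in\Z[x,y]$ be the primitive irreducible polynomial divisible by $A$. Up to a scalar, it is the product of the Galois conjugates of $A$. To apply Theorem \ref{thm:mahler} to it, we need to know that it is normalized. For $A$-polynomials of knots this is a theorem of Cooper and Long \cite{CL}. Here is an argument that covers our case.

\begin{lemma}\label{lem:corners}
The coefficients of $A^\Q$ at the vertices of its Newton polygon are $\pm1$.
\end{lemma}

\begin{proof}
Suppose that a prime $\ell$ divides one of them. Lift each exponent to the height given by the $\ell$-adic valuation of its coefficient. Since $A^\Q$ is primitive, the lower convex hull has a two-dimensional face that is not horizontal. So there are rationals $(s,t)\ne(0,0)$ with the following property. After substituting $x=\ell^sx'$, $y=\ell^ty'$ and dividing by a power of $\ell$, the reduction of $A^\Q$ over $\overline{\mathbb F}_\ell$ has a Newton polygon of positive area.

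Choose $k>0$ with $ks,kt\in\Z$. The monomial $x^{kt}y^{-ks}=x'^{\,kt}y'^{-ks}$ is nonconstant on some component of the reduced curve, since otherwise the polygon would be a segment. That component gives a discrete valuation $\nu$ on a finite extension of $F$, with $(\nu(x),\nu(y))$ a positive multiple of $(s,t)$. The tame symbol of $\{x,y\}$ at $\nu$ is the residue of $\pm x^{\nu(y)}y^{-\nu(x)}$. It is nonconstant, so it is not a root of unity. But $\{x,y\}$ is torsion in $K_2(F)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item Only finitely many $A$-polynomials of knots in $S^3$ have a given Newton polygon.
\item Fix $B>0$. Up to monomial changes of variables and multiplication by monomials, only finitely many polynomials $A^\Q$ of cusped hyperbolic $3$-manifolds have a Newton polygon of area at most $B$.
\item Only finitely many hyperbolic $3$-manifolds have a cusp for which $X_0$ is defined over $\R$ and the Newton polygon of $A^\Q$ has area at most $B$.
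\end{enumerate}
\end{thm}

\begin{proof}
The polynomials in (1) and (2) are exact. They are normalized, by \cite{CL} and Lemma \ref{lem:corners}. Theorem \ref{thm:mahler} bounds their Mahler measures in terms of the area. (If the polygon in (1) is a segment, the polynomial is a side polynomial with roots of modulus $1$, and its measure is $0$.) By Mahler's inequality, each coefficient of a polynomial $P$ has modulus at most $2^{\deg_xP+\deg_yP}e^{m(P)}$. The coefficients are integers, so there are finitely many polynomials with each polygon. This proves (1). It also proves (2), because there are finitely many lattice polygons of positive area at most $B$ up to lattice automorphisms and translations.

In the situation of (3), a primitive of $\eta$ on the curve $A=0$ has oscillation exactly $4\vol(M)$. By (2), only finitely many volumes occur. By the theorem of J\o rgensen and Thurston \cite{Thurston}, only finitely many hyperbolic $3$-manifolds have a given volume.
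\end{proof}

\section{Cusp Area}\label{sec:cusp}

In this section $M$ is the complement of a hyperbolic knot $K\subset S^3$, and we assume nothing about the field of definition of $X_0$. Let $\mathfrak a$ be the area of the boundary of the maximal cusp, and let $x$ be the holonomy of the meridian.

Let $O$ be the orbifold with underlying space $S^3$ and cone angle $\pi/2$ along $K$. It is hyperbolic by the orbifold theorem \cite{BP}. We compare volumes using Perelman's theorem in the manner of \cite{AST}: a metric of scalar curvature at least $-6$ on a closed hyperbolic $3$-manifold has volume at least the hyperbolic volume. The same holds for $O$, by passing to a finite manifold cover.

\begin{lemma}\label{lem:soliton}
$\vol(M)-\vol(O)\ge0.0132\,\mathfrak a$.
\end{lemma}

\begin{proof}
For $0<\rho<1$, consider the metric of Horowitz and Myers \cite{HM},
\[
\frac{dr^2}{f}+f\,d\phi^2+r^2d\psi^2,\qquad f=r^2-\frac{\rho^3}{r},\quad\rho\le r\le1,\quad \psi\in\R ,
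\]
where $\phi$ has period $4\pi/(3\rho)$. It is a smooth metric on a solid cylinder, with scalar curvature $-f''-2f'/r=-6$. The boundary is flat, with circumference $\frac{4\pi}{3\rho}\sqrt{1-\rho^3}$ and mean curvature
\[
\frac{4-\rho^3}{2\sqrt{1-\rho^3}}\ge2 .
\]
The ratio of volume to boundary area is $(1-\rho^2)/(2\sqrt{1-\rho^3})$, which decreases with $\rho$.

Take an embedded cusp whose boundary has area $\mathfrak a'$ slightly less than $\mathfrak a$. Its meridian has length at most $6$ \cite{Agol,L6}. Choose $\rho$ so that the circumference above is four times this length. Then $\rho>0.17$, and the ratio is less than $0.4868$. Divide the cylinder by a rotation of order four and a screw motion, so that its boundary becomes isometric to the cusp torus, with the meridians matched. Replace the cusp, whose volume is $\mathfrak a'/2$, by this quotient. We obtain a continuous metric on $O$ of volume at most $\vol(M)-0.0132\,\mathfrak a'$.

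It remains to smooth the metric. Near the torus it has the form $ds^2+e^{2\alpha(s)}d\phi^2+e^{2\beta(s)}d\psi^2$, with $s$ increasing away from $K$. Scalar curvature at least $-6$ means
\[
\alpha''+\beta''+\alpha'^2+\alpha'\beta'+\beta'^2\le3 .
\]
This holds as an inequality of distributions, because the mean curvature $\alpha'+\beta'$ jumps down to $2$ at the torus. The quadratic term is convex, so the inequality survives mollifying $\alpha$ and $\beta$. Patching to the original metric away from the torus introduces an error that tends to zero with the mollifier. Perelman's theorem gives $\vol(O)\le\vol(M)-0.0132\,\mathfrak a'$. Now let $\mathfrak a'\to\mathfrak a$.
\end{proof}

\begin{thm}\label{thm:cusp}
Every hyperbolic knot in $S^3$ satisfies $\mathfrak a\le140\Area(\Delta)$.
\end{thm}

\begin{proof}
By Kojima \cite{Kojima}, $O$ is joined to the complete structure on $M$ by hyperbolic cone structures with cone angles $\theta\in(0,\pi/2]$. Their holonomies are real analytic in $\theta$ by the local rigidity theorem of Hodgson and Kerckhoff \cite{HK}. For small $\theta$ they are among the deformations of Section \ref{sub:curve}, so they satisfy $A=0$ for all $\theta$.

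Let $l(\theta)$ be the length of the singular geodesic. Since $A=0$ is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$, it has a point with $x=e^{\pm i\theta}$ and $|y|=e^{l(\theta)}$. The formulas of Schl\"afli and Jensen, followed by Theorem \ref{thm:mahler}, give
\[
\vol(M)-\vol(O)=\frac12\int_0^{\pi/2}l(\theta)\,d\theta\le\pi m(A)\le2G\Area(\Delta).
\]
The result follows from Lemma \ref{lem:soliton}, as $2G/0.0132<140$.
\end{proof}

\begin{cor}\label{cor:alt}
There is a universal constant $C$ such that every hyperbolic alternating knot satisfies $\vol(M)\le C\Area(\Delta)$.
\end{cor}

\begin{proof}
Let $t$ be the twist number of a prime, twist-reduced alternating diagram. Then $\vol(M)\le10v_3(t-1)$ by the appendix of Agol and D.~Thurston to \cite{Lackenby}. Lackenby and Purcell \cite{LP} proved that $\mathfrak a\ge c\,(t-2)$ for a universal $c>0$. Since also $\Area(\Delta)\ge\frac12$, Theorem \ref{thm:cusp} bounds $t-1$ by a universal multiple of $\Area(\Delta)$.
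\end{proof}

\section{Example: the Whitehead Link}

The complement of the Whitehead link has volume $4G$. When one cusp is kept complete, its standard triangulation has shapes $z,z,-1/z,-1/z$, and the holonomies at the other cusp are \cite[\S6]{NR}
\[
x=\frac{z(z+1)}{z-1},\qquad y=z^4 .
\]
The complete structure is at $z=i$. The parametrization is defined over $\Q$, so $X_0$ is defined over $\R$. Indeed $\Vol=2D(z)-2D(-z)$ takes the values $\pm4G$ at $z=\pm i$.

The map $z\mapsto(x,y)$ is birational onto its image, since $x$ is not invariant under $z\mapsto -z$ or $z\mapsto\pm iz$. At the ends $z=0,-1,\infty,1$, the orders of $(x,y)$ are
\[
(1,4),\quad(1,0),\quad(-1,-4),\quad(-1,0).
\]
These vectors, turned through a right angle, are the sides of $\Delta$. So $\Delta$ is a parallelogram of area $4$, and
\[
\vol(M)=4G=G\Area(\Delta).
\]
Thus both bounds by the area in Theorem \ref{thm:main} are attained.

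\section{3-braids}

Let $K_n$ be the closure of $(\sigma_1\sigma_2^{-1})^n$, where $n\ge4$ and $3\nmid n$. Equations for these knots are derived in \cite{PT}. Let $\Delta_n$ be the Newton polygon of the canonical curve of $K_n$. We show that $\Area(\Delta_n)$ and $\vol(S^3-K_n)$ both have order $n$, so Corollary \ref{cor:alt} is sharp up to the constant.

The standard diagram of $K_n$ is alternating with twist number $2n$. So its volume is at least a constant times $n$ \cite{Lackenby}, and by Corollary \ref{cor:alt} so is $\Area(\Delta_n)$.

For the upper bound, let $L$ be the link formed by the closure of $\sigma_1\sigma_2^{-1}$ and its braid axis. The quotient of $S^3-K_n$ by its rotation of order $n$ is a one-cusped hyperbolic orbifold, obtained from $S^3-L$ by filling the axis with cone angle $2\pi/n$. Deformations of the orbifold lift, and so they give the deformations of Section \ref{sub:curve} for $K_n$. They are representations of the fixed group $\pi_1(S^3-L)$ with a prescribed trace on the meridian of the axis.

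By B\'ezout's theorem, their cusp holonomies $(x,y)$ lie on a curve of degree at most $d$, with $d$ independent of $n$. The cusp group of $K_n$ is generated by the meridian and the $n$th power of the longitude of the quotient. So its curve is the image of this one under $(x,y)\mapsto(x,y^n)$, and has degree at most $nd$ in the first variable and $d$ in the second. Hence $\Area(\Delta_n)\le d^2n$.

\end{document}
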